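\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\card}{\mathop{\mathrm{card}}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\scal}[2]{\left<#1,#2\right>}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\title{\bf Common zeroes of spherical harmonics\\ of arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Arnold's problem on common zeroes of Laplace eigenfunctions
in the case of the round sphere $\bbS^m$. For prescribed degrees
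$n_1,\dots,n_k$ we obtain: the complete list of cases in which a
common zero must exist; all possible numbers of transversal common
zeroes for $k=m\geq3$, and for $k=m=2$ if $n_1\neq n_2$; the exact
lower and upper bounds for the Hausdorff measure of the common zero
set; a realization of arbitrary algebraic subsets of the equator as
common zero sets, for odd degrees.
\end{abstract}

\section*{Introduction}

Arnold \cite[Problem 2003-10]{Ar} proposed to extend the theory of
nodal sets to the common zero set of several eigenfunctions, and to
estimate its invariants in terms of the eigenvalues. The first
questions of this kind are whether the set can be empty and how small
or large it can be. We answer them for round spheres.

Let $m\geq2$, and let $\cH_n$ be the space of real spherical harmonics
of degree $n\geq1$ on $\bbS^m\subset\bbR^{m+1}$. The corresponding
eigenvalue of $-\Delta$ is $\la_n=n(n+m-1)$. A {\it system of type}
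$\bfn=(n_1,\dots,n_k)$ is an element $u=(u_1,\dots,u_k)$ of
$$\cE=\cH_{n_1}\times\dots\times\cH_{n_k}.$$
Its zero set in $\bbS^m$ is denoted by $N_u$. A zero is {\it singular}
if $du_1,\dots,du_k$ are linearly dependent there, and $u$ is
{\it regular} if it has no singular zeroes. Put
$$B=n_1\cdots n_k,\qquad
\beta=\begin{cases}0,&B\text{ even},\\ 1,&B\text{ odd}.\end{cases}$$

Most of the earlier work concerns averages and upper bounds. The mean
Hausdorff measure of $N_u$ is a constant multiple of
$\sqrt{\la_{n_1}\cdots\la_{n_k}}$; this is due to Gichev \cite{Gi2}.
Akhiezer and Kazarnovskii \cite{AK} found the mean number of common
zeroes on isotropy irreducible homogeneous spaces. On general
manifolds, a Bezout type bound for a coarse count of zeroes was proved
in \cite{BP}. For two harmonics of degree $n$ on $\bbS^2$, the Bezout
bound $2n^2$ is attained \cite{Gi2}; the analogous fact for critical
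points on $\bbS^m$ is due to Kozhasov \cite{Ko}.

There are three known reasons for $N_u$ to be nonempty:
\begin{itemize}
\item[(a)] $k=1$, since a harmonic has zero mean;
\item[(b)] $k=2$ and $n_1=n_2$, by a theorem of Gichev \cite{Gi1};
\item[(c)] $k\leq m$ and all $n_j$ are odd, by the Borsuk--Ulam
theorem.
\end{itemize}
We show that there are no others (Theorem~\ref{exist}). We call the
types (a) and (b) {\it exceptional}.

For a nonexceptional type, harmonicity puts no restriction on the size
of $N_u$ beyond those valid for arbitrary forms of the same degrees.
If $k=m$, the numbers of zeroes of regular systems are exactly
$$2\beta,\ 2\beta+4,\ 2\beta+8,\ \dots,\ 2B$$
(Theorem~\ref{count}). If $k<m$, the measures of $N_u$, divided by the
measure of a great $(m-k)$-sphere, are dense in $[\beta,B]$, and the
value $\beta$ is attained (Theorem~\ref{measure}). In particular, for
$k\geq3$ no lower bound can grow with the eigenvalues, although the
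nodal set of each $u_j$ is $O(1/n_j)$-dense. For odd degrees one can
even prescribe $N_u$ inside the equator (Theorem~\ref{univ}).

Systems with few zeroes are obtained by perturbing separated
harmonics, a device used by Lewy \cite{Le} for a single nodal set.
Here we perturb coaxial zonal harmonics. Their common parallels are
removed by means of the Gegenbauer equation, at the first order for
three functions and at the second order for two.

We do not treat other manifolds, nor do we find the least size of
$N_u$ for the exceptional types. For two harmonics of the same degree
on $\bbS^2$, see the discussion in \cite[Section~2]{Gi2}.

\section{Construction of systems with few common zeroes}

Write points of $\bbS^m$ as $x=(t,y)$, where $t\in\bbR$ and
$y=(y_1,\dots,y_m)$, and set
$$s=1-t^2=|y|^2.$$
The level sets of $t$ will be called {\it parallels}. Let $Z_n(t)$ be
the zonal harmonic of degree $n$ with $Z_n(1)=1$; it is a Gegenbauer
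polynomial. We use the following standard facts (see
\cite[Ch.~1 and Appendix~B]{DX}).

The polynomial $Z_n$ has the parity of $n$. It has $n$ simple roots,
all in $(-1,1)$; thus $Z_n(0)=0$ if and only if $n$ is odd. The
reproducing kernel of $\cH_n$ is a positive multiple of
$Z_n(\scal{x}{x'})$, and
\begin{equation}\label{less}
|Z_n(t)|<1\quad\text{for}\quad|t|<1.
\end{equation}
If $q$ is a homogeneous harmonic polynomial of degree $j$ on $\bbR^m$,
then
\begin{equation}\label{sep}
q(y)Z_n^{(j)}(t)\in\cH_n
\end{equation}
(this function is zero for $j>n$). Finally, $Z=Z_n$ satisfies
\begin{equation}\label{ode}
sZ''=mtZ'-\la Z,\qquad\la=\la_n.
\end{equation}
Consequently, at any root $\tau$ of $Z$,
\begin{equation}\label{root}
Z'(\tau)\neq0,\qquad(1-\tau^2)Z''(\tau)=m\tau Z'(\tau).
\end{equation}
Let us fix the harmonic quadratic form
$$h(y)=my_1^2-|y|^2.$$

\begin{proposition}\label{three}
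Let $\bfn=(n_1,n_2,n_3)$. If some $n_j$ is even, there is a system of
type $\bfn$ without zeroes. If all $n_j$ are odd, there is a regular
system of type $\bfn$ whose zero set is $\{t=y_1=y_2=0\}$.
\end{proposition}

\begin{proof}
In the first case we may assume that $n_1$ is even. For small $\ep>0$,
set
\begin{align*}
u_1&=Z_{n_1},\\
u_2&=Z_{n_2}+\ep y_1Z_{n_2}',\\
u_3&=Z_{n_3}+\ep hZ_{n_3}''+\ep^2y_2Z_{n_3}'.
\end{align*}
By (\ref{sep}), $u_j\in\cH_{n_j}$. The set $N_u$ lies in the finitely
many parallels $t=\tau$ with $Z_{n_1}(\tau)=0$.

Let $\tau\neq0$. If $Z_{n_2}(\tau)\neq0$ or $Z_{n_3}(\tau)\neq0$, then
$u_2$ or $u_3$ has no zeroes on this parallel. Otherwise, by
(\ref{root}), $u_2$ vanishes on it only where $y_1=0$. At these points
$h=-s$, and (\ref{root}) gives
$$u_3=\ep Z_{n_3}'(\tau)(-m\tau+\ep y_2)\neq0.$$
Thus only $\tau=0$ can contribute to $N_u$, and this is not a root if
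$n_1$ is even.

If all $n_j$ are odd, then $Z_{n_j}(0)=Z_{n_j}''(0)=0$. The function
$u_1$ vanishes simply on the equator $t=0$, and the restrictions of
$u_2,u_3$ to it are nonzero multiples of $y_1,y_2$. This proves the
second assertion.
\end{proof}

For two functions, a common parallel has to be split into two disjoint
hypersurfaces.

\begin{proposition}\label{two}
Let $n_1\neq n_2$. There exist $v_1\in\cH_{n_1}$ and $v_2\in\cH_{n_2}$,
each having zero as a regular value, whose common zero set is empty if
$n_1n_2$ is even, and is the equator $t=0$ if $n_1n_2$ is odd.
\end{proposition}

Expand $h^2$ in homogeneous harmonic polynomials:
\begin{equation}\label{square}
h^2=h_4+|y|^2h_2+c|y|^4.
\end{equation}
Here $h_j$ is homogeneous of degree $j$, and $c>0$ is the mean of $h^2$
over $\bbS^{m-1}$. Define $U_{n,\ep}\in\cH_n$ by
\begin{equation}\label{defU}
U_{n,\ep}=Z_n+\ep hZ_n''
+\ep^2\Big(\frac{m}{2m+4}\,h_4Z_n^{(4)}-\la_nh_2Z_n''\Big).
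\end{equation}
Away from the poles we use the coordinates $(t,\theta)$, where
$y=\sqrt s\,\theta$ and $\theta\in\bbS^{m-1}$.

\begin{lemma}\label{shift}
For small $\ep$, zero is a regular value of $U_{n,\ep}$, and its nodal
set consists of $n$ graphs, one for each root $\tau$ of $Z_n$:
\begin{equation}\label{graph}
t=\tau-\ep m\tau h(\theta)
+\ep^2\big(b_0(\tau,\theta)-mc\tau\la_n\big)+O(\ep^3).
\end{equation}
The function $b_0$ does not depend on $n$, and the remainder is
uniform in $\theta$.
\end{lemma}

\begin{proof}
The roots of $Z=Z_n$ are simple and $Z(\pm1)\neq0$. By the implicit
function theorem, the nodal set is regular and consists of graphs
$$t=\tau+\ep a(\theta)+\ep^2b(\theta)+O(\ep^3).$$
To find $a$ and $b$, fix $\tau$ and divide $Z$ and $U_{n,\ep}$ by
$Z'(\tau)$, so that $Z'(\tau)=1$. Put $\la=\la_n$, $A=sZ''$ and
$Q=s^2Z^{(4)}$. Then
$$U_{n,\ep}=Z+\ep hA+\ep^2\Big(\frac{m}{2m+4}\,h_4Q-\la h_2A\Big),$$
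where $h,h_2,h_4$ are now evaluated at $\theta$. Differentiating
(\ref{ode}), we get
\begin{align*}
A'&=mtZ''+(m-\la)Z',\\
sZ'''&=(m+2)tZ''+(m-\la)Z',\\
sZ^{(4)}&=(m+4)tZ'''+(2m+2-\la)Z''.
\end{align*}
Let dots stand for expressions which depend only on $m$, $\tau$ and
$\theta$. At $t=\tau$, these identities and (\ref{root}) yield
\begin{equation}\label{values}
Z''=\frac{m\tau}{1-\tau^2},\quad A=m\tau,\quad A'=-\la+\dots,\quad
Q=-(2m+4)\tau\la+\dots
\end{equation}
The terms of order $\ep$ in the equation $U_{n,\ep}=0$ give
$a=-m\tau h$. Those of order $\ep^2$ give
$$b+\tfrac12Z''a^2+hA'a+\frac{m}{2m+4}\,h_4Q-\la h_2A=0.$$
By (\ref{values}) and (\ref{square}),
\[
b=-m\tau\la\,(h^2-h_4-h_2)+\dots=-mc\tau\la+\dots\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
Set $v_j=U_{n_j,\ep}$ with the same small $\ep>0$. Two graphs
(\ref{graph}) which correspond to different roots are disjoint. If
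$\tau\neq0$ is a common root of $Z_{n_1}$ and $Z_{n_2}$, then the
heights of the two graphs differ by
$$\ep^2mc\tau(\la_{n_2}-\la_{n_1})+O(\ep^3),$$
so they are disjoint too. It remains to consider the root $\tau=0$. It
is common if and only if both degrees are odd. In that case $v_1$ and
$v_2$ are odd in $t$ by (\ref{defU}), and both graphs coincide with
the equator.
\end{proof}

\begin{remark}\rm
Nonzero common roots do occur. For $m=3$, the function
$Z_n(\cos\vartheta)$ is proportional to
$\sin(n+1)\vartheta/\sin\vartheta$, and they are present whenever
$\gcd(n_1+1,n_2+1)>2$. For $m=2$, Stieltjes conjectured that there are
none; the proof above does not depend on this. It also shows that any
finite set of distinct even degrees can be realized by harmonics with
pairwise disjoint nodal sets.
\end{remark}

\begin{proposition}\label{least}
Let $k\leq m$ and let $\bfn$ be nonexceptional. There is a regular
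system of type $\bfn$ whose zero set is empty if $B$ is even, and is a
great $(m-k)$-sphere if $B$ is odd.
\end{proposition}

\begin{proof}
If $B$ is even, apply Proposition~\ref{three} or \ref{two} to a
subsystem containing an even degree. Let $B$ be odd. For $k\geq3$,
complete the system of Proposition~\ref{three} by
\begin{equation}\label{complete}
u_j=y_{j-1}Z_{n_j}'(t),\qquad j\geq4.
\end{equation}
Since $Z_{n_j}'(0)\neq0$, we get a regular system with the zero set
$\{t=y_1=\dots=y_{k-1}=0\}$. For $k=2$, take $v_1,v_2$ from
Proposition~\ref{two} and set
$$u_1=v_1,\qquad u_2=v_2+\delta y_1Z_{n_2}'.$$
If $\delta>0$ is small, $u_2$ does not vanish on the components of
$\{v_1=0\}$ other than the equator. On the equator it is a nonzero
multiple of $y_1$.
\end{proof}

\begin{theorem}\label{exist}
Every system of type $\bfn$ on $\bbS^m$ has a zero if and only if one
of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} holds.
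\end{theorem}

\begin{proof}
The sufficiency of (a) and (c) was explained in the introduction. For
(b), it is proved in \cite{Gi1}, and we recall an argument. If
$f=u_1+iu_2$ has no zeroes, then $f=\rho e^{i\psi}$ with smooth
$\rho>0$ and real $\psi$, because $\bbS^m$ is simply connected. The
equation $\Delta f=-\la f$ implies
$\mathop{\mathrm{div}}(\rho^2\nabla\psi)=0$. Multiplying by $\psi$ and
integrating, we see that $\psi$ is constant. This is impossible since
$f$ has zero mean.

Suppose that none of the conditions holds. If some degree is even,
Proposition~\ref{three} or \ref{two} gives a subsystem without zeroes.
If all degrees are odd, then $k\geq m+1\geq3$. The three functions of
Proposition~\ref{three}, together with (\ref{complete}) for
$4\leq j\leq m+1$, can vanish simultaneously only if $t=0$ and $y=0$.
\end{proof}

For odd degrees, the same method allows one to prescribe the zero set.

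\begin{theorem}\label{univ}
Let $2\leq k\leq m$, and let all $n_j$ be odd. Assume that
$n_1\neq n_2$ or $k\geq4$. For any real forms $p_2,\dots,p_k$ on
$\bbR^m$ of degrees $n_2,\dots,n_k$, there is a system $u$ of type
$\bfn$ such that
$$N_u=\{(0,y)\in\bbS^m:\ p_2(y)=\dots=p_k(y)=0\}.$$
If zero is a regular value of $(p_2,\dots,p_k)$ on $\bbS^{m-1}$, then
$u$ is regular.
\end{theorem}

\begin{proof}
First we find a system $v$ of type $\bfn$ such that $N_v$ is the
equator and zero is a regular value of $v_1$. If $n_1\neq n_2$, take
$v_1,v_2$ from Proposition~\ref{two} and $v_j=0$ for $j>2$. If
$k\geq4$, note that the harmonic forms
$$q_2=y_1^2-y_2^2,\qquad q_3=y_1y_2,\qquad q_4=h$$
have no common zero except $y=0$. Put $v_1=Z_{n_1}$,
$$v_j=Z_{n_j}+\ep q_jZ_{n_j}'',\qquad j=2,3,4,$$
and $v_j=0$ for $j>4$. All these functions vanish on the equator. Let
$\tau\neq0$ be a root of $Z_{n_1}$. If $Z_{n_j}(\tau)\neq0$ for some
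$j\in\{2,3,4\}$, then $v_j$ has no zeroes on the parallel $t=\tau$ for
small $\ep$. Otherwise, by (\ref{root}), $v_2,v_3,v_4$ restrict to
nonzero multiples of $q_2,q_3,q_4$. Hence $v$ is as required.

The form $p_j$ is the restriction to $t=0$ of the homogeneous harmonic
polynomial
$$\tilde p_j(t,y)=\sum_{l\geq0}\frac{(-1)^lt^{2l}}{(2l)!}\,
\Delta_y^lp_j(y).$$
Set $u_1=v_1$ and $u_j=v_j+\delta\tilde p_j$ for $j\geq2$. The
complement of the equator in $\{v_1=0\}$ is compact and contains no
zeroes of $v$; hence it contains no zeroes of $u$ for small
$\delta>0$. On the equator, $u_1$ vanishes simply and
$u_j=\delta p_j$ for $j\geq2$. Both assertions follow.
\end{proof}

\section{The number of common zeroes}

\begin{theorem}\label{count}
Let $k=m$; if $m=2$, assume that $n_1\neq n_2$. An integer $\nu$ is the
number of zeroes of a regular system of type $\bfn$ if and only if
$$0\leq\nu\leq2B\quad\text{and}\quad\nu\equiv2B\pmod4.$$
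\end{theorem}

We need a system with the greatest number of zeroes, and a way to join
it to the system of Proposition~\ref{least}. The first lemma extends
an example given in \cite{Gi2} for $k=2$. Induction on the dimension
with zonal harmonics is also used in \cite{Ko}.

\begin{lemma}\label{most}
For any $n_1,\dots,n_k$, there are homogeneous harmonic polynomials of
these degrees on $\bbR^{k+1}$ whose common real zero set is the union
of $B$ lines. Their differentials are independent at all nonzero
points of these lines.
\end{lemma}

\begin{proof}
For $k=1$, take $\Re(x_1+ix_2)^{n_1}$. Suppose that
$u_1,\dots,u_{k-1}$ have been constructed on $\bbR^k$. As functions on
$\bbR^{k+1}$ they remain harmonic. Their common zero set consists of
$B/n_k$ planes through the last coordinate axis, and their
differentials are independent on these planes outside the axis. Let
$u_k$ be the zonal harmonic of degree $n_k$ with this axis. On each of
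the planes it has $n_k$ simple zero lines, none of which is the axis.
\end{proof}

The second lemma holds for all $k\leq m$.

\begin{lemma}\label{path}
Fix $v\in\cE$. For $u$ in a dense subset of $\cE$, the following is
true:
\begin{itemize}
\item[\rm(i)] zero is a regular value of the mapping
$(x,r)\mapsto u(x)+rv(x)$ on $\bbS^m\times\bbR$;
\item[\rm(ii)] the system $u+rv$ is regular for all but finitely many
$r$;
\item[\rm(iii)] for every $r$, it has at most one pair $\pm x$ of
singular zeroes.
\end{itemize}
\end{lemma}

\begin{proof}
For each $x$, the evaluation $\cE\to\bbR^k$ at $x$ is onto. Hence the
mapping $(u,x,r)\mapsto u(x)+rv(x)$ is a submersion, and (i) holds for
almost all $u$ by Sard's theorem. Given (i), the singular zeroes of
the systems $u+rv$ are the critical points of the function $r$ on the
algebraic manifold $\{u+rv=0\}$. This function has finitely many
critical values, which proves (ii).

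The set of $u$ for which (iii) fails is semialgebraic. Suppose that it
has positive measure. A semialgebraic choice exists, and it is smooth
on some open set (see \cite{BCR}). Thus, on a nonempty open subset of
$\cE$, there are smooth functions $r(u)$, $x(u)$, $x'(u)$ such that
$x'\neq\pm x$ and both points are singular zeroes of $u+r(u)v$.

Fix $u$ in this subset. Choose $\xi\in\bbR^k\setminus\{0\}$ orthogonal
to the image of $d_x(u+rv)$. Differentiating the identity
$u(x(u))+r(u)v(x(u))=0$ in a direction $w\in\cE$ and taking the inner
product with $\xi$, we get
$$\scal{\xi}{w(x)}=-\scal{\xi}{v(x)}\,dr(w).$$
The left-hand side is a nonzero functional of $w$. The same argument
applies to $x'$, with some $\xi'\neq0$. Hence the nonzero functionals
$\scal{\xi}{w(x)}$ and $\scal{\xi'}{w(x')}$ are proportional. Take $j$
with $\xi_j\neq0$. Then the evaluations at $x$ and $x'$ are
proportional on $\cH_{n_j}$. Since $Z_{n_j}(\scal{x}{x'})$ is the
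cosine of the angle between them, it equals $\pm1$. By (\ref{less}),
$x'=\pm x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $u^0,u^1$ be regular systems and $v=u^1-u^0$. Choose $u$ as in
Lemma~\ref{path}, so close to $u^0$ that $u$ and $u+v$ are regular and
have as many zeroes as $u^0$ and $u^1$, respectively. The equation
$u+rv=0$ defines a compact smooth curve in $\bbR\bbP^m\times[0,1]$. The
function $r$ has finitely many critical points on it, at most one on
each level. Each of them is either a strict local extremum or a point
near which $r$ is monotone. Therefore, when $r$ passes a critical
value, the number of zeroes in $\bbR\bbP^m$ changes by $0$ or $\pm2$.
The number of zeroes in $\bbS^m$ changes by $0$ or $\pm4$.

Take for $u^1$ the system of Lemma~\ref{most}, which has $2B$ zeroes.
Then $\card N_{u^0}\equiv2B\pmod4$ for every regular $u^0$. Further,
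each pair $\pm x$ of its zeroes is an isolated solution of the
homogeneous system in complex projective space, so
$\card N_{u^0}\leq2B$ by the Bezout theorem.

Conversely, take for $u^0$ the system of Proposition~\ref{least}. It
has $2\beta$ zeroes. Hence each of the values
$2\beta,2\beta+4,\dots,2B$ is assumed by a regular system $u+rv$.
\end{proof}

\begin{remark}\rm
In particular, for every odd $n$ and $m\geq3$, there are $m$ harmonics
of degree $n$ on $\bbS^m$ with exactly two common zeroes, both
transversal. For even $n$, three harmonics of degree $n$ may have no
common zero in any dimension $m\geq2$, while two always have one.
\end{remark}

\section{Hausdorff measure of the common zero set}

In this section $k<m$. Let $\frh^l$ be the $l$-dimensional Hausdorff
measure, and put $\om_l=\frh^l(\bbS^l)$.

\begin{theorem}\label{measure}
For every regular system $u$ of type $\bfn$,
\begin{equation}\label{bounds}
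\beta\,\om_{m-k}\leq\frh^{m-k}(N_u)\leq B\,\om_{m-k}.
\end{equation}
If $\bfn$ is nonexceptional, then the lower bound is attained, and the
measures of zero sets of regular systems are dense in the segment
$[\beta\om_{m-k},B\om_{m-k}]$.
\end{theorem}

As in the proof of the upper bound for $k=1$ in \cite{Gi2}, we count
intersections with great spheres. Fix a great sphere
$\bbS^k\subset\bbS^m$, and let $\mu$ be the invariant probability
measure on $\OO(m+1)$. For a compact semialgebraic set
$N\subset\bbS^m$ of dimension at most $m-k$, the spherical Crofton
formula \cite[3.2.48]{Fe} states that
\begin{equation}\label{crofton}
\frh^{m-k}(N)=\frac{\om_{m-k}}{2}\int_{\OO(m+1)}
\card(N\cap g\bbS^k)\,d\mu(g).
\end{equation}
Let $\cE_0$ be the set of systems whose singular zeroes form a set of
dimension less than $m-k$, possibly empty.

\begin{lemma}\label{cont}
The function $u\mapsto\frh^{m-k}(N_u)$ is continuous on $\cE_0$ and
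satisfies {\rm(\ref{bounds})} there.
\end{lemma}

\begin{proof}
Let $u\in\cE_0$. For almost all $g$, the sphere $g\bbS^k$ misses the
singular zeroes of $u$ and is transversal to the rest of $N_u$. For
such $g$, the restriction of $u$ to $g\bbS^k$ has only nondegenerate
zeroes. There are at most $2B$ of them by the Bezout theorem, and at
least $2\beta$ by the Borsuk--Ulam theorem. Thus (\ref{crofton})
implies (\ref{bounds}).

For each of these $g$, the number of zeroes on $g\bbS^k$ is stable
under small perturbations of $u$. Hence, if $u^i\to u$ in $\cE_0$, the
integrands in (\ref{crofton}) converge almost everywhere. They are
bounded by $2B$ almost everywhere, so the integrals converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{measure}]
The inequalities follow from Lemma~\ref{cont}. The lower bound is
attained by the system $u^0$ of Proposition~\ref{least}.

Let $u^1$ be the system of Lemma~\ref{most}, regarded as a system on
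$\bbR^{m+1}$ which does not depend on the last $m-k$ variables. Then
$N_{u^1}$ is the union of $B$ distinct great $(m-k)$-spheres. All its
singular zeroes lie in their common $(m-k-1)$-sphere. Therefore
$u^1\in\cE_0$, and its zero set has measure $B\om_{m-k}$.

Put $v=u^1-u^0$, and choose $u$ near $u^0$ as in Lemma~\ref{path}. By
(iii), all systems $u+rv$ belong to $\cE_0$. By Lemma~\ref{cont}, the
measure of $N_{u+rv}$ is continuous in $r$, and its values at $r=0$
and $r=1$ can be made arbitrarily close to the two bounds in
(\ref{bounds}). By (ii), all but finitely many of the intermediate
values are assumed by regular systems.
\end{proof}

\end{document}
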